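# Exact front velocity of interacting matter waves in static and driven periodic potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the expansion of $N$ interacting bosons released into a one-dimensional optical lattice. We prove that every sufficiently localized cloud expands ballistically, and that its edge moves at exactly $2|J_{\rm eff}|d_L/\hbar$, where $J_{\rm eff}$ is the single-particle effective tunneling and $d_L$ is the lattice spacing. In a static lattice this holds for every atom number and interaction strength. In a driven lattice with $J_{\rm eff}\ne0$ it holds above a finite threshold frequency, with no corrections in the interaction or the inverse frequency. The effective tunneling can therefore be extracted exactly from the expansion of an interacting gas.

## I. Introduction

Shaking an optical lattice multiplies the tunneling amplitude $J$ by a Bessel function of the driving strength [1]. The renormalized value $J_{\rm eff}$ has been measured by letting a condensate expand along the lattice [2]. Creffield, Sols, Ciampini, Morsch and Arimondo [3] showed that the width $\sigma(t)$ of a noninteracting Gaussian cloud grows first quadratically and then linearly. From this they obtained

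$$|J_{\rm eff}/J|=\sqrt{\frac{\sigma(t)^2-\sigma_0^2}{\sigma_{\rm stat}^2-\sigma_0^2}},\tag{1}$$

where $\sigma_0$ is the initial width and $\sigma_{\rm stat}$ is the width after expansion in the static lattice.

Equation (1) does not survive interactions. For bound pairs the expansion rate is proportional to $J_{\rm eff}^2/\sqrt{16J_{\rm eff}^2+U^2}$ [4], and experiment and simulation both find a strong dependence of the width on the interaction $U$ [5,6]. Rigorous work on the Bose-Hubbard model gives upper bounds on the speed of the atoms [7–9]. These involve the instantaneous hopping strength, so they contain no Bessel factor, and they do not show that the cloud expands. High-frequency theorems give an effective Hamiltonian with interaction-dependent corrections, valid for long but finite times [10]. An interaction-independent "free edge" has been identified for special initial states of the integrable XXZ chain [11], and edge distributions in spin chains have been studied by exact methods [12]. We know of no corresponding theorem for the nonintegrable Bose-Hubbard chain.

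In this paper we prove matching upper and lower bounds for the edge of the interacting cloud, and use them to replace Eq. (1) by an exact relation. The proof uses exponential weights [13], a corrected energy estimate in the spirit of hypocoercivity [14], and Cook's method [15]. It also adapts the Gaussian decomposition used to prove Kashiwara's "watermelon" theorem [16].

## II. Model and Analysis

We set $\hbar=d_L=1$ and consider $N$ bosons on the infinite chain, with

$$H(t)=-J\sum_j\big(a_{j+1}^\dagger a_j+{\rm H.c.}\big)+\frac U2\sum_jn_j(n_j-1)+f(t)\sum_jj\,n_j .$$

Let $A(t)=\int_0^tf$, and suppose that $e^{iA}$ has period $2\pi/\omega$. The effective tunneling $J_{\rm eff}$ is the time average of $Je^{iA}$, which we assume is nonzero. We define

$$v_*=2|J_{\rm eff}|,\qquad u=U/v_*,\qquad \varepsilon=2\pi J/\omega ,$$

with $\varepsilon=0$ for the static lattice $f=0$. The width $\sigma(t)$ is the standard deviation of the distribution $\langle n_j(t)\rangle/N$. We also use the exponential moments

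$$Z_\kappa(t)=\sum_je^{2\kappa j}\langle n_j(t)\rangle .$$

**Theorem.** *For every $N\ge1$ and every real $u$ there are positive numbers $\mu,\kappa_0,\varepsilon_0$, depending only on $N$ and $u$, such that the following holds whenever $\varepsilon\le\varepsilon_0$ and $Z_{\pm\mu}(0)<\infty$.*

*(a) For $0<|\kappa|\le\kappa_0$ we have $Z_\kappa(t)\le CZ_\kappa(0)e^{2v_*t\sinh|\kappa|}$ for all $t\ge0$, and*

$$\lim_{t\to\infty}\frac1t\ln Z_\kappa(t)=2v_*\sinh|\kappa| .\tag{2}$$

*(b) If $v>v_*$, the mean number of atoms in $|j|>vt$ decays exponentially. If $v<v_*$, the probability that all $N$ atoms lie in $j>vt$ has a positive lower limit as $t\to\infty$. The same holds for $j<-vt$.*

*(c) The expansion is ballistic: $0<\liminf\sigma(t)/t\le\limsup\sigma(t)/t\le v_*$.*

The localization condition is met by Fock states, Gaussian condensates and all other states with faster than exponential tails.

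The proof has three steps. We first show that two atoms traveling together produce a smaller exponential tail than one atom alone. This lets us define an analytic amplitude for the escape of one atom, which we show is not identically zero. We then show that this amplitude would vanish if the cloud had no component near the maximal velocity. Reflection replaces $f$ by $-f$, so it suffices to treat the right edge.

*Rotating frame –* We describe $n\le N$ atoms by a symmetric function $\psi(x_1,\dots,x_n)$ in $\ell^2(\mathbb Z^n)$. The gauge transformation $e^{iA\sum x_i}$ removes the force and gives each atom the kinetic energy $-J(e^{iA}e^{-ip}+{\rm c.c.})$. Put

$$\alpha(t)=\int_0^t(Je^{iA}-J_{\rm eff})\,ds,\qquad G(t)=-\sum_i(\alpha e^{-ip_i}+{\rm c.c.}).$$

Then $\alpha$ is periodic, $|\alpha|\le\varepsilon$, and the unitary $e^{iG}$ removes the oscillating part of the kinetic energy exactly. We shift all momenta by a constant and measure time in units of $1/v_*$. The Hamiltonian becomes

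$$H_n(t)=H_0+\sum_{i<j}I_{ij}(t),\qquad H_0=\sum_i\sin p_i,$$

$$I_{ij}=u\,e^{iG}\delta_{x_ix_j}e^{-iG}=u\,\delta_{x_ix_j}+W_{ij}(t).$$

A free atom now has velocity $\cos p$, with maximum $1$ at $p=0$. The period $\tau$ is at most $2\varepsilon$. In the static case $W_{ij}=0$ and $\tau$ may be taken as small as we wish. We write $S_n(t)$ for the propagator on all of $\ell^2(\mathbb Z^n)$, and $\psi_t=S_n(t)\psi$.

The one-atom term $g$ of $G$ satisfies $\|e^{Mx}ge^{-Mx}\|\le2\varepsilon\cosh M$ for every real $M$. Exponentially weighted norms in the two frames therefore agree up to constant factors. Also, for $\varepsilon\le1$ and every $M>0$, the kernel of $e^{\pm ig}-1$ is at most $C_M\varepsilon e^{-M|x-y|}$. It follows, with a new $C_M$, that the two-atom kernel obeys

$$|W_{12}(t;x,y)|\le C_M\,\varepsilon\,e^{-M(|x_1-x_2|+|x-y|)},\tag{3}$$

where $|x-y|$ is the $\ell^1$ distance.

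Unless stated otherwise, $C$ and $c$ denote positive constants depending only on $N$ and $u$. When we use weights with exponents up to $\mu$, we take $M=2\mu+20$ in Eq. (3) and require $C_M\varepsilon\le1$. The Schur test then bounds the interaction in these weighted norms independently of $\mu$. We can therefore choose $\mu$ first and $\varepsilon_0$ afterwards.

*Speed limit –* The perturbation $W=\sum_{i<j}W_{ij}$ could in principle raise the maximal speed by an amount of order $\varepsilon$. The first lemma shows that it does not.

**Lemma 1.** *There is $\kappa_0\in(0,1]$ such that, for small enough $\varepsilon$, for $0<\kappa\le\kappa_0$, for $r\in\{1,2\}$ with $r\le n$, and for symmetric $\psi$,*

$$\|e^{\kappa(x_1+\dots+x_r)}\psi_t\|\le\sqrt3\,e^{rt\sinh\kappa}\,\|e^{\kappa(x_1+\dots+x_r)}\psi\| .\tag{4}$$

*Proof.* Let $\Xi=\sum_ie^{2\kappa x_i}$ if $r=1$, and $\Xi=\sum_{i<j}e^{2\kappa(x_i+x_j)}$ if $r=2$. By symmetry, $\langle\Xi\rangle$ is a fixed multiple of the squared norm in Eq. (4). Let $w_i$ be the sum of the terms of $\Xi$ that contain $x_i$, and let $\nabla_i$ be the forward difference in $x_i$. For $0<\kappa\le1$,

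$$\sum_iw_i=r\Xi,\qquad\nabla_i\Xi=(e^{2\kappa}-1)w_i,\qquad|\nabla_lw_i|\le C\kappa w_i,\qquad w_l\le e^{2|x_i-x_l|}w_i .\tag{5}$$

Put $\varphi_i=w_i^{1/2}\psi$, and define a gradient form and a collision form,

$$D=\sum_i\|\nabla_i\varphi_i\|^2,\qquad Q=\sum_{i\ne l}\sum_xe^{-|x_i-x_l|}|\varphi_i(x)|^2 .$$

With $e_i$ the unit vector in direction $i$, summation by parts gives

$$\langle i[H_0,\Xi]\rangle=2\sinh\kappa\sum_{i,x}{\rm Re}\,\overline{\varphi_i(x)}\varphi_i(x+e_i)=\sinh\kappa\,\big(2r\langle\Xi\rangle-D\big).\tag{6}$$

If $u=0$ or $n=1$ this proves the lemma, so assume otherwise. The contact interaction $uV$, with $V=\sum_{i<j}\delta_{x_ix_j}$, commutes with $\Xi$. If $x$ and $y$ differ only in coordinates $i$ and $l$, Eq. (5) gives

$$|\Xi(x)-\Xi(y)|\le C\kappa\,e^{8(|x-y|+|x_i-x_l|)}\sqrt{w_i(x)w_i(y)} .$$

Equation (3) and the Schur test then yield

$$|\langle i[W,\Xi]\rangle|\le C\varepsilon\kappa Q .\tag{7}$$

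To absorb this term we introduce the Hermitian corrector $B=\sum_iB_i$, defined by

$$\langle B_i\rangle={\rm sgn}(u)\sum_xw_i(x)\,\nabla_iV(x)\,{\rm Im}\,\overline{\psi(x)}\psi(x+e_i).$$

The operator $B_i$ acts only where atom $i$ is next to or on top of another atom. Hence $|\langle B\rangle|\le CQ\le C\langle\Xi\rangle$. Its time derivative has three parts.

(i) The contact interaction gives

$$\langle i[uV,B]\rangle=-|u|e^{-\kappa}\sum_{i,x}(\nabla_iV)^2\,{\rm Re}\,\overline{\varphi_i(x)}\varphi_i(x+e_i)\le-cQ_1+CD,$$

where $Q_1=\sum_{i,x}(\nabla_iV)^2|\varphi_i|^2$. To compare $Q_1$ with $Q$, fix $l\neq i$ and all coordinates except $x_i$. Let $s$ be the right end of the run of consecutive sites that contains $x_l$ and is occupied by atoms other than $i$. Then $|s-x_l|\le N$, and $|\nabla_iV|\ge1$ at $x_i=s$. Along this line,

$$|\varphi_i(x_i)|^2\le2|\varphi_i(s)|^2+2|x_i-s|\sum|\nabla_i\varphi_i|^2 .$$

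Multiplying by $e^{-|x_i-x_l|}$ and summing gives $Q\le C(Q_1+D)$. Thus $\langle i[uV,B]\rangle\le-cQ+CD$.

(ii) Both $\sin p_l$ and $B_i$ have purely imaginary kernels. Therefore

$$\langle i[\sin p_l,B_i]\rangle=\sum_{x,y}b(x,y)\,{\rm Im}\,\overline{\psi(x)}\psi(y)$$

with $b$ real and $|b|\le Cw_i(x)$. The function $b$ vanishes unless $y-x=\pm e_i\pm e_l$ and atom $i$ is within three sites of another atom.

Where $|x_i-x_l|>3$, a step in $x_l$ leaves $\nabla_iV$ unchanged and alters only $w_i$. There $|b|\le C\kappa w_i$, and the contribution is at most $C\kappa Q$. Elsewhere $w_i$ and $w_l$ are comparable, and we use

$$|{\rm Im}\,\overline{\psi(x)}\psi(y)|\le|\psi(x)|\,|\psi(y)-\psi(x)| .$$

The last difference consists of two steps, in directions $k\in\{i,l\}$. Each is controlled by the identity $w_k^{1/2}\nabla_k\psi=\nabla_k\varphi_k+(e^{-\kappa}-1)\varphi_k(\cdot+e_k)$. The Cauchy-Schwarz inequality now gives

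$$|\langle i[H_0,B]\rangle|\le C\sqrt{QD}+C\kappa Q .$$

(iii) By Eqs. (3) and (5), the kernels of $WB_i$ and $B_iW$ are bounded by

$$C\varepsilon\sum_{l\ne i}e^{-|x_i-x_l|-2|x-y|}\sqrt{w_i(x)w_i(y)} .$$

Hence $|\langle i[W,B]\rangle|\le C\varepsilon Q$.

For small $\kappa$ and $\varepsilon$ the three parts add up to

$$\frac{d}{dt}\langle B\rangle\le-c_1Q+C_1D,$$

with positive constants $c_1$ and $C_1$. Set $L=\langle\Xi\rangle+\kappa\langle B\rangle/C_1$. By Eqs. (6) and (7), and since $\kappa\le\sinh\kappa$,

$$\frac{dL}{dt}\le2r\sinh\kappa\;L+\kappa\,(C\varepsilon+C\kappa-c_1/C_1)\,Q .$$

For small $\kappa$ and $\varepsilon$ the last term is nonpositive and $\frac12\langle\Xi\rangle\le L\le\frac32\langle\Xi\rangle$. Integration gives Eq. (4). ∎

The consequence we need concerns pairs. Define $\rho(\kappa)=\frac12\sinh\kappa+\sinh(\kappa/2)$, so that $2\sinh(\kappa/2)<\rho(\kappa)<\sinh\kappa$ for $\kappa>0$. For any fixed $\mu$ and small enough $\varepsilon$,

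$$\|e^{\kappa(x_1+x_2)/2}\psi_t\|\le\sqrt3\,e^{\rho(\kappa)t}\|e^{\kappa(x_1+x_2)/2}\psi\|,\qquad0<\kappa\le\mu .\tag{8}$$

For $\kappa\le2\kappa_0$ this follows from Lemma 1. For $2\kappa_0\le\kappa\le\mu$, conjugate $H_n$ by the weight. The anti-Hermitian part of the result has norm at most $2\sinh(\kappa/2)+CC_M\varepsilon$, which is below $\rho(\kappa)$ for small $\varepsilon$.

*Escape amplitude –* Call a symmetric $\psi\in\ell^2$ *$\mu$-localized* if $e^{\mu x_1}\psi\in\ell^2$. By convexity, such a state also has finite norm for every weight $\exp(\sum\theta_ix_i)$ with $\theta_i\ge0$ and $\sum\theta_i\le\mu$. For $n\ge2$ and $0<\kappa={\rm Re}\,\zeta<\mu$, define the $(n-1)$-atom state

$$(\hat a_\zeta\psi)(x_2,\dots,x_n)=\sum_{x_1}e^{\zeta x_1}\psi(x_1,\dots,x_n).$$

A direct calculation gives

$$\hat a_\zeta H_n=(i\sinh\zeta+H_{n-1})\,\hat a_\zeta+\Gamma_\zeta,\qquad\Gamma_\zeta(t)=\hat a_\zeta\sum_{j\ge2}I_{1j}(t).$$

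The operator $I_{1j}$ ties $x_1$ to $x_j$, so the weight $e^{\kappa x_1}$ can be shared between the two atoms. By Eq. (3) and symmetry,

$$\|\Gamma_\zeta\psi\|\le C\|e^{\kappa(x_1+x_2)/2}\psi\| .$$

Now put $\chi_t(\zeta)=e^{-t\sinh\zeta}S_{n-1}(t)^\dagger\hat a_\zeta\psi_t$. Differentiating and integrating, we find

$$\chi_t(\zeta)=\hat a_\zeta\psi-i\int_0^te^{-s\sinh\zeta}\,S_{n-1}(s)^\dagger\,\Gamma_\zeta(s)\,\psi_s\,ds .\tag{9}$$

By Eq. (8), $\chi_t(\zeta)$ converges exponentially fast wherever ${\rm Re}\sinh\zeta>\rho({\rm Re}\,\zeta)$. The limit $\chi(\zeta)$ is therefore analytic in a complex neighborhood of the whole interval $(0,\mu)$. It plays the role of a Jost function.

**Lemma 2.** *Let $2\le n\le N$ and $\nu\ge1$. There is $\kappa_*$, depending only on $N$, $u$ and $\nu$, with the following property. Put $\mu=\kappa_*+\nu+1$, let $\varepsilon$ be small enough, and let $\psi\ne0$ be $\mu$-localized. Then $\chi$ continues analytically from the real axis to the strip $|{\rm Re}\,\zeta-\kappa_*|<1$. Its values there are $\nu$-localized and are not all zero.*

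*Proof.* Take $\kappa_*\ge\nu+1$ and let $\zeta$ lie in the strip. For $\theta\in\{0,\nu\}$, give the symmetric $n$-atom states the norm

$$\|\psi\|_\theta=\|e^{(\kappa+\theta)(x_1+x_2)/2}\psi\|+\|e^{\kappa(x_1+x_2)/2+\theta x_3}\psi\|,$$

omitting the second term if $n=2$. Give the symmetric $(n-1)$-atom states the norm $\|e^{\theta x_2}\,\cdot\,\|$.

Between these spaces $\|\Gamma_\zeta\|\le C$. The first term of $\|\psi\|_\theta$ controls $I_{12}$, and the second controls $I_{1j}$ with $j\ge3$. On their respective spaces, $H_n$ and $H_{n-1}$ have norm at most $Ce^{(\kappa+\nu)/2}$. We choose $\kappa_*$ so large that this is at most $e^\kappa$, and require $\tau e^\mu\le1$.

Define $z=e^{\tau\sinh\zeta}$, the map $\mathcal TX=S_{n-1}(\tau)^\dagger XS_n(\tau)$ on operators between the two spaces, and

$$Y=-i\int_0^\tau e^{(\tau-s)\sinh\zeta}S_{n-1}(s)^\dagger\,\Gamma_\zeta(s)\,S_n(s)\,ds .$$

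Then

$$\|Y\|\le C\tau,\qquad\|\mathcal T-1\|\le C\tau e^{(\kappa+\nu)/2},\qquad|z-1|\ge\tau e^\kappa/10 .$$

For large $\kappa_*$ we thus have $\|\mathcal T-1\|\le|z-1|/2$. If $\zeta$ is real, this implies $\|\mathcal T\|<z$. Summing Eq. (9) period by period then gives the correction $\sum_{k\ge0}z^{-k-1}\mathcal T^kY=(z-\mathcal T)^{-1}Y$, so that

$$\chi(\zeta)=\hat a_\zeta\psi+\sum_{k\ge0}(z-1)^{-k-1}\big[(\mathcal T-1)^kY\big]\psi .\tag{10}$$

The terms of this series are analytic, and it converges locally uniformly in the whole strip, for both values of $\theta$. This gives the continuation. Since $\kappa+\nu<\mu$, the state $\hat a_\zeta\psi$ is $\nu$-localized, and the choice $\theta=\nu$ shows that $\chi(\zeta)$ is too.

The choice $\theta=0$ gives

$$\|\chi(\zeta)-\hat a_\zeta\psi\|\le Ce^{-\kappa}\|e^{\kappa(x_1+x_2)/2}\psi\|\le Ce^{-\kappa}\|e^{\kappa x_1}\psi\|,$$

where the last step uses Cauchy-Schwarz and symmetry. On the other hand, Parseval's identity gives

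$$\frac1{2\pi}\int_0^{2\pi}\|\hat a_{\kappa+iq}\psi\|^2\,dq=\|e^{\kappa x_1}\psi\|^2 .$$

If $Ce^{-\kappa_*}<1$, then $\chi$ cannot vanish on the whole line ${\rm Re}\,\zeta=\kappa_*$. ∎

*Atoms at the front –* Equation (9) describes an exponentially small tail. We now connect this tail to events whose probability does not decay.

Suppose that the Fourier transform $\widehat F$ is smooth and supported where the velocities $\cos p_i$ are pairwise distinct. Integrate by parts twice with $(\cos p_i-\cos p_j)^{-1}(\partial_{p_i}-\partial_{p_j})$. Together with Eq. (3), this gives

$$\|I_{ij}(s)e^{-isH_0}F\|\le C's^{-2}\|(1+|x|^2)F\|,\tag{11}$$

where $C'$ depends on the smallest velocity gap on the support. Such $F$ are dense. By Cook's method, the strong limit

$$\Omega_n=\lim_{t\to\infty}S_n(t)^\dagger e^{-itH_0}$$

therefore exists and is an isometry on $\ell^2(\mathbb Z^n)$. The Fourier transform of $\Omega_n^\dagger\psi$ is the amplitude for complete breakup into free atoms with given momenta. We do not need asymptotic completeness.

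**Lemma 3.** *Let $n\geq2$, $\mu\ge1$ and $0<\delta<\pi/2$, and let $\psi$ be $\mu$-localized. If $\widehat{\Omega_n^\dagger\psi}=0$ on $(-\delta,\delta)^n$, then $\widehat{\Omega_{n-1}^\dagger\chi(\kappa)}=0$ on $(-\delta,\delta)^{n-1}$ for all $\kappa\in(0,\mu)$.*

*Proof.* Put $p_1=0$. Let $p'=(p_2,\dots,p_n)$ range over a closed box $\mathcal K\subset(-\delta,\delta)^{n-1}$ on which the $n$ velocities $\cos p_i$ differ pairwise by at least $2\gamma>0$. Countably many such boxes cover $(-\delta,\delta)^{n-1}$ up to a null set. In this proof, constants may also depend on $\psi$, $\delta$ and $\mathcal K$.

For $T\ge1$, introduce the packets $g_{y,p}(x)=e^{-(x-y)^2/2T+ipx}$. For $s\ge T$ and $|\lambda|\le1$ they satisfy

$$\big\|e^{\lambda(x-y-s\cos p)}e^{-is\sin\hat p}g_{y,p}\big\|\le C\sqrt T\,e^{2\lambda^2s^2/T}.\tag{12}$$

To see this, note that $e^{\lambda(x-y)}g_{y,p}=e^{\lambda^2T/2}g_{y+\lambda T,p}$. By Poisson summation, $|\widehat g_{y,p}(q)|\le C\sqrt Te^{-Td^2/2}$, where $d$ is the distance from $q$ to $p$ on the circle. The conjugated propagator is a Fourier multiplier of modulus $e^{s\sinh\lambda\cos q}$. The total exponent is thus at most

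$$\lambda^2T/2-Td^2/2+s|\lambda|d+s|\lambda|^3\le2\lambda^2s^2/T,$$

which proves Eq. (12).

Let $F'=\bigotimes_{i\ge2}g_{0,p_i}$ and $F_y=g_{y,0}\otimes F'$. Suppose first that $|y|\le\gamma T$. At times $s\ge T$ the centers of the packets are at least $\gamma s$ apart. By Eq. (3), $\|I_{ij}\Phi\|\le C\|e^{\pm\lambda(x_i-x_j)}\Phi\|$ for $0\le\lambda\le1$ and either sign. Using Eq. (12) with $\lambda=\gamma T/8s$, we obtain

$$\|I_{ij}(s)e^{-isH_0}F_y\|\le CT^{n/2}e^{-\gamma^2T/16}\qquad(s\ge T).\tag{13}$$

Now cut off each factor of $F_y$ smoothly in momentum space near its central momentum. We use a fixed cutoff radius, small enough that the support lies in $(-\delta,\delta)^n$ and the velocities remain separated. This changes $F_y$ by at most $Ce^{-cT}$ in norm. For the truncated state, Eqs. (11) and (13) bound the integrand in Cook's method by

$$C\min\big(e^{-cT},\,T^{n+2}s^{-2}\big).$$

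We integrate over $s\ge T$, splitting the integral at $s=T+e^{cT/2}$, and then remove the cutoff. With a smaller $c$, the result is

$$\|S_n(T)\Omega_nF_y-e^{-iTH_0}F_y\|\le Ce^{-cT}.\tag{14}$$

The same estimate holds for $F'$ with $n-1$ atoms.

Consider the overlap $\Lambda(y)=\langle e^{-iTH_0}F_y,\psi_T\rangle$. It obeys three bounds:

- For $|y|\le\gamma T$, Eq. (14) gives $\Lambda(y)=\langle F_y,\Omega_n^\dagger\psi\rangle+O(e^{-cT})$. The truncated $F_y$ is orthogonal to $\Omega_n^\dagger\psi$ by hypothesis, so $|\Lambda(y)|\le Ce^{-cT}$.
- For $y<-\gamma T$, we use $|\Lambda(y)|\le\|F_y\|\,\|\psi\|\le CT^{n/2}$.
- For $y>\gamma T$, put $\lambda=\min(\kappa_0,\gamma/6)$. Equations (4) and (12) give
$$|\Lambda(y)|\le\|e^{-\lambda x_1}e^{-iTH_0}F_y\|\,\|e^{\lambda x_1}\psi_T\|\le CT^{n/2}e^{-\lambda y+3\lambda^2T}\le CT^{n/2}e^{-\lambda y/2}.$$

None of these constants involves $\kappa$. For each fixed $0<\kappa<\min(\lambda/2,c/\gamma)$, it follows that $\int e^{\kappa y}|\Lambda(y)|\,dy\to0$ as $T\to\infty$, uniformly for $p'\in\mathcal K$.

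Next, $\int e^{\kappa y}g_{y,0}(x)\,dy=\sqrt{2\pi T}\,e^{\kappa^2T/2}e^{\kappa x}$, and $\hat a_\kappa e^{iTH_0}=e^{-T\sinh\kappa}e^{iTH_0}\hat a_\kappa$. Hence

$$\int e^{\kappa y}\Lambda(y)\,dy=\sqrt{2\pi T}\,e^{\kappa^2T/2}\,\big\langle e^{-iTH_0}F',\,S_{n-1}(T)\chi_T(\kappa)\big\rangle .$$

The last inner product therefore tends to zero. By Eq. (14) for $F'$ and the exponential convergence of $\chi_T$, so does $\langle F',\xi\rangle$, where $\xi=\Omega_{n-1}^\dagger\chi(\kappa)$.

As a function of $p'$, $\langle F',\xi\rangle$ is the Fourier transform of $e^{-\sum_ix_i^2/2T}\xi(x)$, which converges in $L^2$ to $\widehat\xi$. Thus $\widehat\xi=0$ on $\mathcal K$ for all small $\kappa$. Analyticity extends this to all $\kappa\in(0,\mu)$. ∎

*Proof of the theorem –* We claim that for each $n\le N$ there is $\mu_n\geq1$ with the following property, for small $\varepsilon$: if $\psi\ne0$ is $\mu_n$-localized, then $\widehat{\Omega_n^\dagger\psi}$ does not vanish identically on any cube $(-\delta,\delta)^n$.

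For $n=1$, take $\mu_1=1$. Here $\Omega_1=1$, and $\widehat\psi$ is the $L^2$ boundary value of a function analytic in a strip. It cannot vanish on an interval unless $\psi=0$.

For $n\ge2$, apply Lemma 2 with $\nu=\mu_{n-1}$, and let $\mu_n$ be the resulting $\mu$. Suppose that $\widehat{\Omega_n^\dagger\psi}$ vanishes on a cube. By Lemma 3 and analytic continuation, $\widehat{\Omega_{n-1}^\dagger\chi(\zeta)}$ vanishes on the corresponding cube for every $\zeta$ in the strip of Lemma 2. But some $\chi(\zeta)$ there is nonzero and $\mu_{n-1}$-localized, contradicting the claim for $n-1$. This proves the claim. We set $\mu=\mu_N$, and choose $\varepsilon_0$ to satisfy the finitely many smallness conditions used above.

(a) Up to constant factors, $Z_\kappa(t)$ equals $\|e^{\kappa x_1}\psi_t\|^2$, so the upper bound is Lemma 1. By Lemma 2, $\chi(\kappa')\ne0$ except at isolated real $\kappa'$. For $N=1$ the same is true of $\chi(\kappa')=\hat a_{\kappa'}\psi$. For $0<\kappa'<\kappa$, Cauchy-Schwarz gives

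$$e^{t\sinh\kappa'}\|\chi_t(\kappa')\|=\|\hat a_{\kappa'}\psi_t\|\le C_{\kappa,\kappa'}\big(1+\|e^{\kappa x_1}\psi_t\|\big).$$

Letting $t\to\infty$, and then $\kappa'\to\kappa$ through nonexceptional values, proves Eq. (2).

(b) In the present units $v_*=1$. For $v>1$, choose $\kappa\le\kappa_0$ with $\sinh\kappa<v\kappa$. The mean number of atoms beyond $vt$ is at most $e^{-2\kappa vt}Z_\kappa(t)$, which decays exponentially.

For $v<1$, choose $\delta$ with $\cos\delta>v$. By the claim, there is a unit vector $F$, with $\widehat F$ smooth and supported in $(-\delta,\delta)^N$, such that $\beta=\langle F,\Omega_N^\dagger\psi\rangle\ne0$. Up to position-dependent phases, the state in the laboratory frame is $e^{-iG}\psi_t$. Its overlap with $\Phi_t=e^{-iG}e^{-itH_0}F$ tends to $\beta$.

Since $\|(x_i-t\cos p_i)\Phi_t\|$ stays bounded, the norm of $\Phi_t$ outside the region $\{x_i>vt\text{ for all }i\}$ tends to zero. The probability of that region in the true state therefore has lower limit at least $|\beta|^2$.

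(c) The upper bound follows from (a). By (b), a fixed fraction $P>0$ of the density eventually lies beyond $v_*t/2$ on each side. Wherever the mean is located, this gives $\sigma^2\ge P(v_*t/2)^2$. ∎

## III. Results

*Undriven lattice –* Here $\varepsilon=0$, so there is no restriction on $N$ or $U$. Every sufficiently localized cloud expands ballistically, and its edge moves at $2J$. The maximal speed of Ref. [8] is thus reached by each such state. Even a strongly attractive cloud breaks up completely with positive probability.

Some localization condition is necessary. For $U\neq0$, bound pairs with total momentum $q$ have energy $\pm\sqrt{U^2+16J^2\cos^2(q/2)}$ [4], and their maximal speed is below $2J$. A wavepacket made only of bound pairs has no front at $2J$. The theorem shows that such a packet cannot have arbitrarily steep exponential tails.

*Untilted driven lattice –* Take $f=K\cos\omega t$, and fix $K_0=K/\omega$ with $\mathcal J_0(K_0)\ne0$. Then $|J_{\rm eff}|=J|\mathcal J_0(K_0)|$, and $u$ does not depend on $\omega$. The theorem applies to every $\omega\ge2\pi J/\varepsilon_0$. Comparing with a static run, Eq. (2) gives, for any small enough fixed $\kappa\neq0$,

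$$|J_{\rm eff}/J|=\lim_{t\to\infty}\frac{\ln Z_\kappa(t)}{\ln Z_\kappa^{\rm stat}(t)} .\tag{15}$$

This is the counterpart of Eq. (1) for an interacting gas. It is exact at finite frequency, and the two runs need not share the same initial state, atom number or interaction.

The moments $Z_\kappa$ are dominated by rare events, but part (b) gives a second form that involves only events of nonvanishing probability. Let $R_\eta(t)$ be the smallest radius outside which the mean number of atoms is at most $\eta$. Restoring units,

$$\lim_{\eta\to0}\liminf_{t\to\infty}\frac{R_\eta(t)}t=\lim_{\eta\to0}\limsup_{t\to\infty}\frac{R_\eta(t)}t=\frac{2|J_{\rm eff}|d_L}{\hbar}.\tag{16}$$

*Tilted lattice, resonant driving –* For $f=m\omega+K\cos\omega t$ with integer $m$, Eqs. (15) and (16) hold with $|J_{\rm eff}|=J|\mathcal J_m(K_0)|$. A width proportional to the square of the Bessel function can arise from a short expansion time [3] or from pairing [4]. Neither mechanism affects the asymptotic edge, whose speed is linear in $|\mathcal J_m(K_0)|$ under the hypotheses of the theorem.

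## IV. Conclusions

We have proved that the ballistic regime found in Ref. [3] for noninteracting atoms persists in the interacting Bose-Hubbard chain. Although the width of the cloud depends on the interaction, the speed of its edge does not. That speed obeys the single-particle Bessel law exactly once the driving frequency exceeds a finite threshold.

The result has definite limits. It concerns the single-band model with a fixed number of atoms, and it excludes the zeros of the Bessel function. The threshold frequency depends on $N$ and $U/|J_{\rm eff}|$, and we do not claim that the large condensates of Ref. [2] satisfy it. The weight of the front is positive but may be very small, and we have not estimated the time needed to resolve it. Few-atom experiments with single-site detection therefore seem the natural setting in which to test Eq. (16).
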